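\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\be}{{\bf e}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{notation}{Definition-Notation}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[GHH identities for arbitrary block-data, and for all minors]
{Graham--Hoffman--Hosoya identities for arbitrary block-data, and for all
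minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identities of Graham--Hoffman--Hosoya [\textit{J.\ Graph Th.}\ 1977]
recover the determinant and cofactor-sum of the distance matrix of a graph
from its strong blocks. Choudhury--Khare [arXiv, 2023] proved ``master''
identities of this kind for additive-multiplicative distances, assuming that
the additive and multiplicative weights are proportional within each block.

We remove this assumption. First, we prove identities for arbitrary weights,
in a larger two-sided model. For trees, this also removes the hypothesis from
a formula of Briand--Esquivias-Quintero--Guti\'errez--Lillo--Rosas.
Second, we determine exactly which blocks make the determinant independent of
how they are glued together. On three or more vertices there are many more
such blocks than the additive-multiplicative ones.

Third, we give a cancellation-free expansion of every minor, principal or
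not, in terms of minors of the blocks. We also extend the forest formula of
Richman--Shokrieh--Wu to non-principal minors and to $q$-distances.
Finally, for invertible additive weights we lift the master identities to an
equivalence of matrices, valid over any ring. Thus the rank and Smith normal
form also depend only on the blocks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{notation}
Throughout, $G$ is a finite, strongly connected directed graph whose vertex
set $V$ has at least two elements. Its strong blocks are $G_e$, $e \in E$,
with vertex sets $V_e$ of sizes $p_e \geq 2$. A \emph{flag} is a pair $(e,u)$
with $u \in V_e$. The flags are the edges of a tree $\cT$ on the nodes
$V \sqcup E$, the \emph{incidence tree}. We write $\deg v$ for the number of
blocks containing $v$. For a node $\xi \neq e$ of $\cT$, the \emph{gate}
$g_e(\xi) \in V_e$ is the neighbor of $e$ on the path from $e$ to $\xi$.

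Scalars lie in a unital ring $R$, which is commutative except in
Section~\ref{S5}. Polynomial identities are proved for indeterminate weights,
over their field of fractions, and then specialized to $R$.
The standard basis vectors are $\be_v$, the all-ones vector is $\be$, and
$J = \be\be^T$. The cofactor-sum of a square matrix $A$ is determined by
$\det(A + \lambda J) = \det A + \lambda \cof A$. Index sets are totally
ordered, so that bijections between them have signs. We write $A[I,I']$ for
the submatrix that \emph{keeps} the rows $I$ and columns $I'$. If $A$ is
indexed by $V_e$, then $[A]$ is its extension by zeros to $V \times V$.
\end{notation}

\section{The two-sided distance matrix of a graph}\label{S1}

Graham and Pollak~\cite{GP} found that all trees of a given order have the
same distance determinant. Graham, Hoffman, and Hosoya~\cite{GHH} (GHH below)
traced this to two identities over the strong blocks of an arbitrary graph.
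Versions for $q$-distances and multiplicative distances followed
in~\cite{S,BS,CK1}, and were unified by Choudhury and Khare~\cite{CK2}. They
equip each block with a multiplicative matrix $X_e$ and with the distance
matrix
\begin{equation}\label{Eck}
D_e = a_e (X_e - J), \qquad a_e \in R.
\end{equation}
Their main theorem says that a third invariant $\kappa(D,v)$ of the resulting
distance matrix $D$ does not depend on the vertex $v$, and that after clearing
denominators,
\begin{equation}\label{Emaster}
\kappa(D) = \prod_{e} \kappa(D_e), \quad
\frac{\det D}{\kappa(D)} = \sum_{e} \frac{\det D_e}{\kappa(D_e)}, \quad
\frac{\cof D}{\kappa(D)} - 1 = \sum_{e}
\left( \frac{\cof D_e}{\kappa(D_e)} - 1 \right).
\end{equation}
They also compute those minors of $D$ whose row and column sets satisfy
certain connectivity conditions.

Later work has gone further for trees, in two directions.
Briand, Esquivias-Quintero, Guti\'errez, Lillo, and Rosas~\cite{BEGLR} place
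three weights $x_{ij}, y_{ij}, z_{ij}$ on each arc, and compute the
determinant provided that $x_{ij} x_{ji} = 1$ on every edge.
Richman, Shokrieh, and Wu~\cite{RSW} express all principal minors of the
classical distance matrix through spanning forests; see
Guti\'errez--Lillo~\cite{GL} for a combinatorial proof. The principal minors
of $(q^{d(i,j)})$ had been found earlier by Hirai and Yabe~\cite{HY}.

Our aim is to treat all graphs, all weights, and all minors.

\begin{definition}\label{Dmodel}
A \emph{block-datum} on $G$ consists of three $V_e \times V_e$ matrices
$(X_e, D_e, Z_e)$ for each $e \in E$, where $X_e, Z_e$ have diagonal entries
$1$ and $D_e$ has diagonal entries $0$. All other entries are arbitrary.
If $i = v_0, e_1, v_1, \dots, e_l, v_l = j$ is the path in $\cT$ between two
vertices, set
\begin{equation}\label{Emodel}
\begin{pmatrix} x_{ij} & d_{ij} \\ 0 & z_{ij} \end{pmatrix} :=
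\prod_{s=1}^l \begin{pmatrix}
(X_{e_s})_{v_{s-1} v_s} & (D_{e_s})_{v_{s-1} v_s} \\
0 & (Z_{e_s})_{v_{s-1} v_s} \end{pmatrix},
\end{equation}
multiplied from left to right. This defines $X = (x_{ij})$, $Z = (z_{ij})$,
and the \emph{two-sided distance matrix} $D = (d_{ij})$. The datum is
\emph{one-sided} if all $Z_e = J$.

A \emph{regluing} of $G$ is any graph assembled from the same strong blocks,
each carrying the same three matrices.
\end{definition}

Thus $d_{ij} = d_{iv} z_{vj} + x_{iv} d_{vj}$ whenever $v$ separates $i$ from
$j$.

\begin{remark}[Special cases]\label{Rspecial}\hfill
\begin{enumerate}
\item The model of~\cite{CK2} consists of the one-sided data
satisfying~\eqref{Eck}.
\item One-sided data with $X_e = J + (q-1) D_e$ give the $q$-distance
matrices; here $X = J + (q-1)D$ by induction along paths. At $q=1$ one obtains
the additive setting of~\cite{GHH}.
\item If $G$ is a tree, then $D$ is the marked distance matrix
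of~\cite{BEGLR}, with $y_{ij} = d_{ij}$ on each arc.
\end{enumerate}
\end{remark}

We use one known result, on the multiplicative matrices $X$ and $Z$.

\begin{lemma}[{\cite[Theorem C]{CK1}}; see also \cite{BS}]\label{Lmult}
We have $\det X = \prod_e \det X_e$. If all $X_e$ are invertible, then
$X^{-1} = \sum_{e} [X_e^{-1}] - \sum_{v} (\deg v - 1) \be_v \be_v^T$.
\end{lemma}

\noindent\textbf{Organization.}
Each remaining section has one main theorem. Section~\ref{S2} proves GHH
identities for arbitrary block-data. Section~\ref{S3} characterizes the data
for which $\det D$ survives regluing. Section~\ref{S4} computes all minors,
and Section~\ref{S5} passes from equal determinants to equivalent matrices.

\section{Theorem~\ref{Tghh}: The identities for arbitrary
block-data}\label{S2}

For general weights, $\det$ and $\kappa$ are the first members of a family of
invariants indexed by sets of vertices.

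\begin{definition}
With indeterminates ${\bf t} = (t_v)_{v \in V}$, define $\kappa(D,S)$ by
\begin{equation}\label{Egen}
\det (D + X \diag({\bf t}) Z) = \sum_{S \subseteq V} \kappa(D,S)
\prod_{v \in S} t_v.
\end{equation}
For the single block $G_e$, call this polynomial $F_e({\bf t})$ and its
coefficients $\kappa_e(S)$. Put $\delta_e := \kappa_e(\emptyset) = \det D_e$.
The block is \emph{affine} if $\kappa_e(S) = 0$ whenever $|S| \geq 2$. It is
\emph{balanced} if it is affine and $\kappa_e(v) := \kappa_e(\{v\})$ is the
same for all $v \in V_e$.
\end{definition}

Set $t_w = 0$ for $w \neq v$ in~\eqref{Egen}. For $i,j \neq v$, subtract
$x_{iv}$ times row $v$ from row $i$, and $z_{vj}$ times column $v$ from column
$j$. Then $t_v$ remains only in position $(v,v)$, so
\begin{equation}\label{Ekappa}
\kappa(D,v) = \det (d_{ij} - x_{iv} d_{vj} - d_{iv} z_{vj})_{i,j \neq v}.
\end{equation}
For one-sided data this is the invariant of~\cite{CK1,CK2}. Moreover, every
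one-sided block is affine, since
\begin{equation}\label{Eaffine}
F_e({\bf t}) = \det(D_e + (X_e {\bf t}) \be^T)
= \delta_e + \be^T \adj(D_e) X_e {\bf t}.
\end{equation}

\begin{utheorem}\label{Tghh}
Fix a graph $G$ with an arbitrary block-datum.
\begin{enumerate}
\item For every $S \subseteq V$,
\begin{equation}\label{Eghh}
\kappa(D,S) = \sum_{\phi} \prod_{e \in E}
\kappa_e \big( V_e \setminus \phi^{-1}(e) \big),
\end{equation}
summed over all maps $\phi : V \setminus S \to E$ that send each vertex to a
block containing it. The case $S = \emptyset$ computes $\det D$.

\item If all blocks are affine, then $\kappa(D,S) = 0$ for $|S| \geq 2$, and
\begin{equation}\label{Egates}
\kappa(D,v) = \prod_{e \in E} \kappa_e(g_e(v)), \qquad
\det D = \sum_{e \in E} \det(D_e) \prod_{f \neq e} \kappa_f(g_f(e)).
\end{equation}

\item If the datum is one-sided, then in addition
\begin{equation}\label{Ecof}
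\cof D = \sum_{e \in E} \cof(D_e) \prod_{f \neq e} \kappa_f(g_f(e))
- \sum_{v \in V} (\deg v - 1) \prod_{f \in E} \kappa_f(g_f(v)).
\end{equation}
\end{enumerate}
\end{utheorem}

For one-sided data and branches meeting at a single cut-vertex, such
identities appear in \cite[Theorem D]{CK1}. The idea of the proof below is
that $X^{-1} D Z^{-1}$ is a sum of matrices supported on the blocks. Its minors
can then be expanded by distributing the cut-vertices among the blocks, as in
the $\mathcal{B}$-partitions of Singh and Bapat~\cite{SB}.

\begin{proof}
\textbf{Step 1:} Take indeterminate weights, so that $X_e, Z_e$ are
invertible. We claim that
\begin{equation}\label{Efactor}
D = X L Z, \qquad \text{where } L := \sum_{e \in E} [L_e], \quad
L_e := X_e^{-1} D_e Z_e^{-1}.
\end{equation}
Multiplying out~\eqref{Emodel} gives
\[
d_{ij} = \sum_{e \in E} x_{i, g_e(i)} \, (D_e)_{g_e(i), g_e(j)} \,
z_{g_e(j), j}.
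\]
Here a block off the path from $i$ to $j$ contributes zero, since then
$g_e(i) = g_e(j)$. In matrix form,
\begin{equation}\label{EPQ}
D = \sum_e P_e D_e Q_e, \qquad
(P_e)_{iu} := x_{iu} {\bf 1}_{g_e(i) = u}, \quad
(Q_e)_{uj} := z_{uj} {\bf 1}_{g_e(j) = u} \qquad (u \in V_e).
\end{equation}
For $w \in V_e$ we have $x_{iw} = x_{i,g_e(i)} (X_e)_{g_e(i),w}$, that is,
$P_e X_e = X[V,V_e]$. Likewise $Z_e Q_e = Z[V_e,V]$. Substituting
in~\eqref{EPQ} proves~\eqref{Efactor}. Hence the left side of~\eqref{Egen} is
$\det(XZ) \det(L + \diag({\bf t}))$, and
\begin{equation}\label{EkappaL}
\kappa(D,S) = \det(XZ) \det L[V \setminus S, V \setminus S].
\end{equation}
The same formula holds for each block.

\smallskip\noindent
\textbf{Step 2:} Let $U = V \setminus S$. Expanding the determinant,
\[
\det L[U,U] = \sum_{\sigma, \phi} \sgn(\sigma) \prod_{v \in U}
(L_{\phi(v)})_{v, \sigma(v)},
\]
over permutations $\sigma$ of $U$ and maps $\phi : U \to E$ with
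$v, \sigma(v) \in V_{\phi(v)}$ for all $v$. A cycle $(v_1 \cdots v_l)$ of
$\sigma$ with $l \geq 2$ gives a closed walk
$v_1, \phi(v_1), v_2, \dots, v_l, \phi(v_l), v_1$ in $\cT$, passing through
each $v_s$ once. So the neighbors $\phi(v_{s-1})$ and $\phi(v_s)$ of $v_s$ are
joined by a walk avoiding $v_s$. As $\cT$ is a tree, they coincide. Thus
$\sigma$ preserves the fibers of $\phi$, and
\[
\det L[U,U] = \sum_\phi \prod_e \det L_e[\phi^{-1}(e), \phi^{-1}(e)].
\]
Multiply by $\det(XZ) = \prod_e \det(X_e Z_e)$ and apply~\eqref{EkappaL} on
both sides. This proves~(1).

\smallskip\noindent
\textbf{Step 3:} Encode $\phi$ as an orientation of $\cT$: the flag $(e,u)$
points from $u$ to $e$ if $\phi(u) = e$, and from $e$ to $u$ otherwise. This
identifies the maps $\phi$ with the orientations in which the vertices in $S$
have out-degree $0$ and those in $V \setminus S$ have out-degree $1$. The
out-neighbors of a block $e$ form the set
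$S_e := V_e \setminus \phi^{-1}(e)$.

If all blocks are affine, only orientations with all out-degrees at most $1$
contribute. Since $\cT$ has one more node than edges, such an orientation has
a unique sink $\xi$, and every edge points toward $\xi$. Each node $\xi$ gives
one such orientation, and in it $S_f = \{ g_f(\xi) \}$ for all $f \neq \xi$.
If $\xi$ is a vertex then $S = \{\xi\}$, and if $\xi$ is a block then
$S = \emptyset$. This proves~(2).

\smallskip\noindent
\textbf{Step 4:} Let all $Z_e = J$, with the other weights indeterminate.
Substituting ${\bf t} = \lambda X^{-1} \be$ turns the left side
of~\eqref{Egen} into $\det(D + \lambda J)$. Hence
\[
\cof D = \sum_{v \in V} \kappa(D,v) (X^{-1} \be)_v, \qquad
\cof D_e = \sum_{v \in V_e} \kappa_e(v) (X_e^{-1} \be)_v.
\]
By Lemma~\ref{Lmult},
$(X^{-1}\be)_v = \sum_{e : v \in V_e} (X_e^{-1} \be)_v - (\deg v - 1)$.
If $v \in V_e$ and $f \neq e$, then $g_f(v) = g_f(e)$; so
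$\kappa(D,v) = \kappa_e(v) \prod_{f \neq e} \kappa_f(g_f(e))$ by~(2).
Combining these formulas gives~(3).
\end{proof}

\subsection{Application 1: The master identities}

\begin{cor}\label{Cmaster}
If all blocks are balanced, then $\kappa(D,v)$ is independent of $v$ and the
first two identities in~\eqref{Emaster} hold. If the datum is also one-sided,
so does the third.
\end{cor}

\begin{proof}
Use~\eqref{Egates}, \eqref{Ecof}, and $\sum_v (\deg v - 1) = |E| - 1$.
\end{proof}

One-sided blocks satisfying~\eqref{Eck} are balanced, since
by~\eqref{Ekappa},
\[
\kappa_e(v) = \det \big( a_e (x_{ij} - x_{iv} x_{vj}) \big)_{i,j \in V_e
\setminus \{v\}} = a_e^{p_e - 1} \det X_e.
\]
This recovers the main theorem of~\cite{CK2}. Its remaining assertion,
$\cof D = \cof(X) \prod_e a_e^{p_e - 1}$, follows because~\eqref{Ecof} is
homogeneous of degree $p_e - 1$ in $D_e$, and $D = X - J$ when all $a_e = 1$.

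\subsection{Application 2: Trees}

If the block $e = \{i,j\}$ is an edge, then
\begin{equation}\label{Eedge}
\begin{gathered}
\delta_e = -d_{ij} d_{ji}, \qquad
\kappa_e(i) = -(d_{ij} x_{ji} + d_{ji} z_{ij}), \\
\kappa_e(\{i,j\}) = (1 - x_{ij} x_{ji})(1 - z_{ij} z_{ji}).
\end{gathered}
\end{equation}
Inserting these in~\eqref{Eghh} computes the determinant of the marked
distance matrix of any tree, with no relation among the weights. The
hypothesis $x_{ij} x_{ji} = 1$ makes every edge affine, and~\eqref{Egates} is
then the formula of \cite[Theorem B]{BEGLR}. We see that the same formula
holds as soon as each edge satisfies either $x_{ij} x_{ji} = 1$ or
$z_{ij} z_{ji} = 1$, where the choice may vary from edge to edge.

\section{Theorem~\ref{Tconverse}: When the determinant depends only on the
blocks}\label{S3}

The Graham--Pollak phenomenon is the invariance of $\det D$ under regluing.
The papers~\cite{GHH,CK1,CK2,BEGLR} give sufficient conditions for it. We now
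give a necessary and sufficient one.

\begin{definition}
A block is \emph{nonsingular} if $\delta_e \neq 0$. For $s \geq 1$ it is
\emph{$s$-balanced} if $\kappa_e(v)$ is independent of $v$, and
$\kappa_e(S) = 0$ whenever $2 \leq |S| \leq s$. Every block is $0$-balanced.
\end{definition}

\begin{utheorem}\label{Tconverse}
Let $R$ be an integral domain.
\begin{enumerate}
\item Let $\mathcal{C}$ be a collection of blocks with data. The determinant
is invariant under regluing, for every graph built from copies of members of
$\mathcal{C}$, if and only if all members are balanced or all are singular.

\item Suppose $R$ has characteristic zero, and fix one graph $G$ with
$\det D \neq 0$. Let $s_e$ be the number of nonsingular blocks other than $e$.
Then all regluings of $G$ have the same determinant if and only if each block
$e$ is $s_e$-balanced.
\end{enumerate}
\end{utheorem}

\begin{proof}
\textbf{Step 1: Sufficiency.} Suppose each block $e$ of a graph is
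$s_e$-balanced; this covers both alternatives in~(1). Consider a nonzero term
of~\eqref{Eghh} with $S = \emptyset$, as an orientation of $\cT$. All its sinks
are nonsingular blocks. Each edge leaving $e$ can be followed to a sink, and
different edges lead to different sinks. So $|S_e| \leq s_e$, which forces
$|S_e| \leq 1$. Hence the formula for $\det D$ in~\eqref{Egates} holds. In a
summand with $\delta_e \neq 0$, every $f \neq e$ has $s_f \geq 1$, so
$\kappa_f(g_f(e))$ does not depend on the gate. Thus $\det D$ is invariant.

\smallskip\noindent
\textbf{Step 2: Test graphs.} Choose a root $r_f \in V_f$ in every block, and
put $c_f := \kappa_f(r_f)$. Fix $e$. Given
$\psi : E \setminus \{e\} \to V_e$, glue each $r_f$ to $\psi(f)$.
By~\eqref{Eghh}, the resulting graph has determinant
\begin{equation}\label{Estar}
\Delta(\psi) = \sum_T \kappa_e(\psi(T)) \prod_{f \in T} \delta_f
\prod_{f \notin T \cup \{e\}} c_f,
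\end{equation}
summed over the sets $T \subseteq E \setminus \{e\}$ on which $\psi$ is
injective. (Here $T$ records the blocks to which $\phi$ sends their own root.)

\smallskip\noindent
\textbf{Step 3: Necessity in (1).} Let $f \in \mathcal{C}$ be nonsingular,
let $e \in \mathcal{C}$, and let $S \subseteq V_e$ have size $s \geq 1$.
Attach $s$ copies of $f$ to $e$, either one at each vertex of $S$, or all at
one vertex $v$. Equating the determinants,
\[
\sum_{S' \subseteq S} \kappa_e(S') \delta_f^{|S'|} c_f^{s - |S'|}
= \delta_e c_f^s + s \, \kappa_e(v) \delta_f c_f^{s-1}.
\]
For $s = 1$, this says that $\kappa_e(v)$ is independent of $v$. For
$s \geq 2$, it reduces by induction to $\kappa_e(S) \delta_f^s = 0$. So $e$ is
balanced.

\smallskip\noindent
\textbf{Step 4: Necessity in (2).} Work in the fraction field of $R$. Gluing
all roots together gives
\[
\sum_{f} \delta_f \prod_{h \neq f} c_h = \det D \neq 0.
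\]
So at most one $c_f$ vanishes, and if it does then $\delta_f \neq 0$. Write
$\theta_f := \delta_f / c_f$ when $c_f \neq 0$. Fix $e$ with
$s := s_e \geq 1$. There are two cases.

First suppose $c_h = 0$ for some $h \neq e$. Let $v \in S \subseteq V_e$ with
$|S| \leq s$. Attach one nonsingular block $f_w \neq h$ at each
$w \in S \setminus \{v\}$, and all remaining blocks at $v$. Only sets
$T \ni h$ contribute to~\eqref{Estar}, so
\[
\Delta(\psi) = \delta_h \prod_{f \neq e,h} c_f \cdot
\sum_{S' :\, v \in S' \subseteq S} \kappa_e(S')
\prod_{w \in S' \setminus \{v\}} \theta_{f_w}.
\]
Taking $|S| = 1$ shows that $\kappa_e(v)$ is constant. Induction on $|S|$ then
gives $\kappa_e(S) = 0$ for $2 \leq |S| \leq s$.

Next suppose $c_f \neq 0$ for all $f \neq e$. Now~\eqref{Estar} reads
\[
\Delta(\psi) = F_e({\bf t}) \prod_{f \neq e} c_f, \qquad
t_v := \sum_{\psi(f) = v} \theta_f,
\]
and exactly $s$ of the $\theta_f$, say $\theta_1, \dots, \theta_s$, are
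nonzero. Let $\Theta$ be their sum. If $s = 1$, then
$\delta_e + \theta_1 \kappa_e(v)$ is independent of $v$, as required.

Let $s \geq 2$ and $v \neq w$ in $V_e$. Attaching blocks only at $v$ and $w$
shows that
\[
\delta_e + \kappa_e(v) y + \kappa_e(w) (\Theta - y)
+ \kappa_e(\{v,w\}) y (\Theta - y)
\]
takes a single value on $\{ 0, \theta_1, \theta_2, \theta_1 + \theta_2 \}$.
This set has at least three elements, so the polynomial is constant in $y$.
Hence $\kappa_e(\{v,w\}) = 0$ and $\kappa_e(v) = \kappa_e(w)$.

Finally, let $3 \leq |S| \leq s$, and assume the vanishing for smaller sets.
Put $r = s - |S| + 1$, so $1 \leq r < s$. Some $r$ of the $\theta_i$ have
nonzero sum: otherwise, exchanging one summand at a time shows that all
$\theta_i$ are equal, whence $r \theta_1 = 0$. Attach these $r$ blocks and all
singular blocks at one vertex $v \in S$, and one of the remaining $|S| - 1$
blocks at each other vertex of $S$. Then $t_w \neq 0$ exactly for $w \in S$,
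and
\[
F_e({\bf t}) = \delta_e + \kappa_e(v) \Theta
+ \kappa_e(S) \prod_{w \in S} t_w.
\]
Attaching everything at $v$ gives $\delta_e + \kappa_e(v) \Theta$ instead.
Hence $\kappa_e(S) = 0$.
\end{proof}

\begin{remark}
Both hypotheses in~(2) are needed. A block with $D_f = 0$ and $Z_f = J$ has
$F_f = 0$, and so makes every determinant vanish. In characteristic $2$, take
three edges with $X_e = \Id$ and $D_e = J - \Id$. Give two of them $Z_e = J$,
and the third $Z_e = \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1
\end{smallmatrix}\right)$. By~\eqref{Eghh} and~\eqref{Eedge}, every gluing has
determinant $1$, although the third edge is not $1$-balanced.
\end{remark}

\subsection{The balanced blocks}

We now work over a field.

\begin{prop}
Suppose $\delta_e \neq 0$, and $\kappa_e(v) \neq 0$ for some $v$. Then the
block is balanced if and only if $Z_e D_e^{-1} X_e$ has rank one and constant
diagonal.
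\end{prop}

\begin{proof}
Call this matrix $B$. Since
$F_e({\bf t}) = \delta_e \det(\Id + \diag({\bf t}) B)$, we have
$\kappa_e(S) = \delta_e \det B[S,S]$, which gives sufficiency. Conversely,
rescale $B$ to have diagonal entries $1$. The principal minors of order two
give $b_{uv} b_{vu} = 1$. Those of order three then give
$\gamma + \gamma^{-1} = 2$ for $\gamma = b_{uv} b_{vw} b_{wu}$, so
$\gamma = 1$. Thus $b_{uw} = b_{uv} b_{vw}$ for all $u,v,w$, and $B$ has rank
one.
\end{proof}

By~\eqref{Eedge}, an edge $\{i,j\}$ is balanced exactly when
\[
(1 - x_{ij} x_{ji})(1 - z_{ij} z_{ji}) = 0 \quad \text{and} \quad
d_{ij} (x_{ji} - z_{ji}) = d_{ji} (x_{ij} - z_{ij}).
\]
The weights in~\cite{CK1} and in \cite[Theorem C]{BEGLR} solve these
equations.

Larger blocks allow much more freedom, even for one-sided data. Fix any
$D_e \neq 0$. By~\eqref{Eaffine}, being balanced imposes $p_e - 1$ linear
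conditions on $X_e$, and $X_e = J$ satisfies them. So the balanced $X_e$ form
an affine space of dimension at least $(p_e - 1)^2$, and all three
identities~\eqref{Emaster} hold for these data. By contrast, \eqref{Eck}
confines $X_e$ to the line through $J$ in the direction $D_e$. For a concrete
example, let $D_e$ be invertible, and let $D_e$ and $X_e$ each have constant
column sums, as two unrelated circulants do.

\section{Theorem~\ref{Tminors}: All minors}\label{S4}

We next compute $\det D[I,I']$ with no condition on $I$ and $I'$. It costs
nothing to replace the triangular matrices in~\eqref{Emodel} by arbitrary
$k \times k$ matrices, as in the product distances of~\cite{CK1}.

So fix $k \geq 1$, and put $\widehat{V} = V \times \{1, \dots, k\}$ and
$\widehat{V}_e = V_e \times \{1, \dots, k\}$. Let
$H_e = (\eta_e(u,w))_{u,w \in V_e}$, where the $\eta_e(u,w)$ are $k \times k$
matrices with $\eta_e(u,u) = \Id_k$. Let $H$ be the
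$\widehat{V} \times \widehat{V}$ matrix whose $(i,j)$ submatrix is
$\eta_{e_1}(v_0,v_1) \cdots \eta_{e_l}(v_{l-1},v_l)$, along the path in
Definition~\ref{Dmodel}.

\begin{definition}
Order $\Phi := \{ (e,\alpha) : \alpha \in \widehat{V}_e \}$ lexicographically.
For $A \subseteq \Phi$, put $A_e := \{ \alpha : (e,\alpha) \in A \}$. We say
that $(e,\alpha)$, and also $\alpha$ itself, \emph{lies over} $\alpha$.

Let $I, I' \subseteq \widehat{V}$ have the same size. An
\emph{$(I,I')$-linkage} is a pair of subsets $A, B \subseteq \Phi$ such that:
\begin{enumerate}
\item[(a)] $|A_e| = |B_e|$ for every block $e$;
\item[(b)] over each $\alpha \in \widehat{V}$, the sets
$I \sqcup (B \setminus A)$ and $I' \sqcup (A \setminus B)$ have either one
element each, or none. In the latter case we call $\alpha$ \emph{idle}.
\end{enumerate}
Let $r_\alpha$ be the number of elements of $A \cap B$ over $\alpha$. There is
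a unique bijection $\pi : I \sqcup B \to I' \sqcup A$ that fixes $A \cap B$
pointwise and sends elements over $\alpha$ to elements over $\alpha$, for all
$\alpha$. Listing $I$ before $B$ and $I'$ before $A$, define the integer
\[
c(A,B) := (-1)^{|B \setminus A|} \sgn(\pi)
\prod_{\alpha \text{ idle}} (1 - r_\alpha).
\]
\end{definition}

\begin{utheorem}\label{Tminors}
For every graph $G$ and all $I, I' \subseteq \widehat{V}$ of equal size,
\begin{equation}\label{Eminors}
\det H[I,I'] = \sum_{(A,B)} c(A,B) \prod_{e \in E}
\det \big( (H_e - \Id)[A_e, B_e] \big),
\end{equation}
summed over all $(I,I')$-linkages. For indeterminate weights, no monomial
occurs in two different summands.
\end{utheorem}

The graph enters~\eqref{Eminors} only through the linkages and the integers
$c(A,B)$. Before giving the proof, we spell out two cases.

First, take $k = 2$ and the weights~\eqref{Emodel}, so that
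\[
H = \begin{pmatrix} X & D \\ 0 & Z \end{pmatrix}, \qquad
H_e - \Id = \begin{pmatrix} X_e - \Id & D_e \\ 0 & Z_e - \Id \end{pmatrix}.
\]
Then $D[I,I'] = H[I \times \{1\}, I' \times \{2\}]$ for $I, I' \subseteq V$, so
the theorem gives every minor of $D$. For one-sided data it also gives the
other two invariants of submatrices studied in \cite[Section 3]{CK2}. Indeed,
$\cof D[I,I']$ is the sum over $i \in I$ of the determinants obtained by
replacing row $(i,1)$ with the all-ones row $(i,2)$. And the invariant
$\kappa(D[I,I'],v)$ is shown there to be, up to sign, the determinant of
$\left(\begin{smallmatrix} X[I,v] & D[I,I'] \\ 0 & \be^T
\end{smallmatrix}\right)$, which is again a submatrix of $H$.

Second, let $k = 1$, let $G$ be a tree, and let $I = I'$. A nonzero minor of
$H_e - \Id$ for $e = \{u,w\}$ has either $A_e = B_e \in \{\emptyset, V_e\}$,
or, say, $A_e = \{u\}$ and $B_e = \{w\}$. The latter is impossible in a
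linkage: over the vertices on the $u$-side of $e$, the set $I \sqcup A$ would
have one more element than $I \sqcup B$. Hence $A = B$, and
\[
\det X[I,I] = \sum_{F \subseteq E} \ \prod_{\{u,w\} \in F} (-x_{uw} x_{wu})
\prod_{v \notin I} (1 - \deg_F v).
\]
For equal weights this is the formula of Hirai--Yabe \cite[Theorem 1.2]{HY}.

\begin{proof}[Proof of Theorem~\ref{Tminors}]
We use indeterminate weights, and a non-backtracking transfer matrix of the
kind familiar from zeta functions of graphs~\cite{Bass}.

\smallskip\noindent
\textbf{Step 1:} Let $K := \bigoplus_e (H_e - \Id)$, indexed by $\Phi$. Let $N$
be the $\widehat{V} \times \Phi$ matrix with $N_{\alpha f} = 1$ if $f$ lies
over $\alpha$, and $0$ otherwise. Put $W := N^T N - \Id$. Thus $K$ moves to a
different vertex in the same block, and $W$ moves to a different block at the
same point of $\widehat{V}$.

The $(i,j)$ submatrix of $N K (WK)^{l-1} N^T$ is therefore the sum of
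$\eta_{e_1}(v_0,v_1) \cdots \eta_{e_l}(v_{l-1},v_l)$ over the non-backtracking
walks $i = v_0, e_1, \dots, e_l, v_l = j$ in $\cT$. In a tree, such walks are
paths. It follows that $WK$ is nilpotent, that $\det(\Id - WK) = 1$, and that
\[
H = \Id + N K (\Id - WK)^{-1} N^T.
\]
By taking a Schur complement,
\[
\det H[I,I'] = \det \begin{pmatrix}
\Id[I,I'] & -N[I,\Phi] K \\ N^T[\Phi,I'] & \Id - WK \end{pmatrix}.
\]

\smallskip\noindent
\textbf{Step 2:} Each column indexed by $\Phi$ is a standard basis vector plus
a column involving $K$. Expand multilinearly, letting $B$ be the set of
columns where the second summand is chosen. Then expand these columns by the
Cauchy--Binet formula:
\begin{align*}
\det H[I,I'] &= \sum_{B \subseteq \Phi} (-1)^{|B|} \det \begin{pmatrix}
\Id[I,I'] & N[I,\Phi] \, K[\Phi,B] \\ N^T[B,I'] & W[B,\Phi] \, K[\Phi,B]
\end{pmatrix} \\
&= \sum_{|A| = |B|} (-1)^{|B|} \det \Gamma_{A,B} \, \det K[A,B], \qquad
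\Gamma_{A,B} := \begin{pmatrix}
\Id[I,I'] & N[I,A] \\ N^T[B,I'] & W[B,A] \end{pmatrix}.
\end{align*}
As $K$ is block diagonal, $\det K[A,B]$ vanishes unless~(a) holds, in which
case it is the product over $e$ in~\eqref{Eminors}.

\smallskip\noindent
\textbf{Step 3:} The matrix $\Gamma_{A,B}$ has rows $I \sqcup B$ and columns
$I' \sqcup A$. An entry is $1$ if its row and column lie over the same point,
except at the positions $(f,f)$ with $f \in A \cap B$. All other entries are
$0$. Two elements of $I \sqcup (B \setminus A)$ over the same point give equal
rows, and two elements of $I' \sqcup (A \setminus B)$ over the same point give
equal columns. The determinant also vanishes if the numbers of rows and
columns over some $\alpha$ differ. So it vanishes unless~(b) holds.

Assume~(b), and reorder the columns by $\pi$. The matrix becomes a direct sum
over $\alpha$. With $r = r_\alpha$, the summand at an idle point is
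$J_r - \Id_r$, of determinant $(-1)^r (1-r)$. At any other point it is
$J_{r+1} - \diag(0,1,\dots,1)$, of determinant $(-1)^r$. Since
$\sum_\alpha r_\alpha = |A \cap B|$, we obtain
$(-1)^{|B|} \det \Gamma_{A,B} = c(A,B)$. This proves~\eqref{Eminors}.

Lastly, the nonzero entries of $K$ are distinct indeterminates, so any
monomial of $\det K[A,B]$ determines $A$ and $B$.
\end{proof}

When the weights are specialized, terms of~\eqref{Eminors} can combine. In the
two most studied settings there are shorter formulas, which we derive
directly.

\subsection{Special case 1: Additive distances on arbitrary graphs}

Here all $X_e = Z_e = J$, as in~\cite{GHH}. Let $I \subseteq V$ be nonempty.
An \emph{$I$-cut} is a set $A$ of $|I|$ flags whose removal from $\cT$ leaves
the vertices of $I$ in distinct components. Exactly one component $C_*$ then
misses $I$. Send $i \in I$ to the first flag of $A$ on the path from $i$ to
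$C_*$; this is a bijection $\sigma : I \to A$. Let $A^-$ consist of the flags
$(e,u) \in A$ with $u$ nearer to $C_*$ than $e$ is. Define
\[
\omega_I(A) := \sgn(\sigma) (-1)^{|A^-|}
\big( 1 - \# \{ (e,u) \in A : u \in C_* \} \big),
\]
and write $A_e = \{ u : (e,u) \in A \}$ as before.

\begin{prop}
For additive data and nonempty $I, I' \subseteq V$ of equal size,
\[
\det D[I,I'] = \sum_{A,B} \omega_I(A) \, \omega_{I'}(B)
\prod_{e \in E} \det D_e[A_e,B_e],
\]
summed over all $I$-cuts $A$ and $I'$-cuts $B$ with $|A_e| = |B_e|$ for all
$e$.
\end{prop}

\begin{proof}
By~\eqref{EPQ}, $D = Q^T (\bigoplus_e D_e) Q$, where row $(e,u)$ of $Q$ is the
indicator of the vertices on the $u$-side of that flag. By Cauchy--Binet, it
suffices to show that $\det Q[A,I]$ equals $\omega_I(A)$ for an $I$-cut, and
vanishes for any other set $A$ of $|I|$ flags. In the latter case two columns
agree.

For an $I$-cut, let $T_{fi} = 1$ if $f \in A$ separates $i \in I$ from $C_*$,
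and $0$ otherwise. After reordering by $\sigma$ and by distance from $C_*$,
this matrix is unitriangular, so $\det T = \sgn(\sigma)$. Let
$\partial \subseteq A$ be the set of flags touching $C_*$; the corresponding
rows of $T$ sum to $\be^T$. Row $f$ of $Q[A,I]$ is $\be^T - T_f$ if
$f \in A^-$, and $T_f$ otherwise. Hence
\[
Q[A,I] = (\Sigma + {\bf 1}_{A^-} {\bf 1}_\partial^T) \, T,
\]
where $\Sigma$ is diagonal with entries $-1$ on $A^-$ and $1$ elsewhere. The
first factor has determinant $(-1)^{|A^-|} (1 - |A^- \cap \partial|)$, and
$A^- \cap \partial = \{ (e,u) \in A : u \in C_* \}$.
\end{proof}

\subsection{Special case 2: $q$-distances on trees}

Let $G$ be a tree. Give both arcs of the edge $e$ the length $\alpha_e$ and the
multiplicative weight $m_e := 1 + (q-1)\alpha_e$, as in
Remark~\ref{Rspecial}(2). Thus $\alpha_e = 1$ yields the usual $q$-distance
matrix. Working over $\mathbb{Q}(q, \{\alpha_e\})$, put
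\[
\ell := \sum_{e \in E} \frac{\alpha_e}{1 + m_e}, \qquad
\tau_v := 1 - \sum_{e \ni v} \frac{m_e}{1 + m_e}, \qquad
\tau(C) := \sum_{v \in C} \tau_v.
\]

Fix $I, I' \subseteq V$ of size $r \geq 1$. Consider the spanning forests
$F \subseteq E$ in which no component has two vertices of $I$, or two of $I'$.
A component is \emph{matched} if it meets both sets, and \emph{floating} if it
meets neither. Let $\nu(F)$ count the floating components. Let $\mathcal{F}_0$
and $\mathcal{F}_1$ be the sets of such forests with $r$ and $r-1$ matched
components, respectively. In both cases the matched components determine a
bijection $I \to I'$, whose sign we call $\sgn(F)$. Set
\[
w(F) := \sgn(F) \, (1-q)^{\nu(F)} \prod_{e \in F} m_e
\prod_{e \notin F} \alpha_e (1 + m_e) \prod_{C \text{ not matched}} \tau(C).
\]

\begin{prop}\label{Pforest}
With this notation,
\[
(-1)^{r-1} \det D[I,I'] = \sum_{F \in \mathcal{F}_0} w(F)
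\Big( \ell - \sum_{C \text{ floating}} \frac{\tau(C)}{1-q} \Big)
+ \sum_{F \in \mathcal{F}_1} w(F).
\]
\end{prop}

Every term is regular at $q = 1$. There $\tau(C) = 1 - b(C)/2$, where $b(C)$
counts the edges leaving $C$. If also $I = I'$, then $\mathcal{F}_1$ is empty
and the right side becomes
\[
2^{r-2} \Big( \sum_{e} \alpha_e \sum_{\nu(F) = 0} \ \prod_{f \notin F} \alpha_f
- \sum_{\nu(F) = 1} (b(C_*) - 2)^2 \prod_{f \notin F} \alpha_f \Big),
\]
with $C_*$ the floating component. This is \cite[Theorem B]{RSW}. The proof
below is a matrix-forest expansion in the spirit of~\cite{Chaiken}.

\begin{proof}[Proof of Proposition~\ref{Pforest}]
By Lemma~\ref{Lmult}, $\det X = \prod_e (1 - m_e^2)$ and
\begin{equation}\label{Ecolumn}
X^{-1} \be_v = \tau_v \be_v + \sum_{e = \{v,u\}} \frac{m_e}{1 - m_e^2}
(\be_v - \be_u).
\end{equation}
So $X^{-1} \be = \boldsymbol{\tau} := (\tau_v)$, and
$(q-1) X^{-1} D \be_j = \be_j - \boldsymbol{\tau}$.

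In the $V \times V$ identity matrix, replace the columns indexed by $I$ with
the columns $(q-1) D \be_j$, $j \in I'$, in order. The result $Y$ has
determinant $(q-1)^r \det D[I,I']$. Expand $\det(X^{-1} Y)$ in the columns
$v \notin I$, using~\eqref{Ecolumn}. Each such $v$ either becomes a root, with
weight $\tau_v$, or selects a neighbor. If two vertices select each other, the
term vanishes. Otherwise the selected edges form a forest $F$, and each
component is directed toward a unique vertex that is a root or lies in $I$.

Let $C_i$ be the component of $i \in I$. Modulo the selected vectors $\be_v$
and $\be_v - \be_u$, any vector ${\bf y}$ is congruent to
$\sum_{i \in I} (\sum_{u \in C_i} y_u) \be_i$. These vectors form a
unitriangular matrix on the rows $V \setminus I$, suitably ordered. Summing
over the positions of the roots and multiplying by $\det X$, we get
\[
\det Y = \sum_F \prod_{e \in F} m_e \prod_{e \notin F} (1 - m_e^2)
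\prod_{C \cap I = \emptyset} \tau(C) \cdot
\det \big( {\bf 1}_{j \in C_i} - \tau(C_i) \big)_{i \in I, j \in I'}.
\]
The last determinant has two equal columns if two vertices of $I'$ lie in one
$C_i$, or if two lie outside all $C_i$. So only
$F \in \mathcal{F}_0 \cup \mathcal{F}_1$ contribute. For $F \in \mathcal{F}_1$
this determinant is $-\sgn(F) \tau(C_{i})$, where $C_{i}$ is the unmatched
component meeting $I$. For $F \in \mathcal{F}_0$ it is
\[
\sgn(F) \Big( 1 - \sum_{i \in I} \tau(C_i) \Big)
= -\sgn(F) \Big( (1-q) \ell - \sum_{C \text{ floating}} \tau(C) \Big),
\]
since $\tau(V) = 1 + (1-q)\ell$. To conclude, use
$1 - m_e^2 = (1-q) \alpha_e (1 + m_e)$, together with
$|E \setminus F| = r + \nu(F) - 1 + a$ for $F \in \mathcal{F}_a$.
\end{proof}

\section{Theorem~\ref{Tequiv}: The identities at the level of
matrices}\label{S5}

The identities~\eqref{Emaster} imply that $\det(D + \lambda J)$ is unchanged by
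regluing. One can ask for more: that the matrices themselves be related by row
and column operations. For classical distance matrices of graphs whose blocks
are cliques, Chen and Hou~\cite{CH} showed that the Smith normal form is
independent of the gluing. Our last theorem treats arbitrary blocks with
multiplicative weights, by adapting the elimination used in~\cite{GHH}. Here
$R$ need not be commutative, so matrix weights are allowed.

\begin{utheorem}\label{Tequiv}
Fix a one-sided block-datum over a unital ring $R$. Suppose that for all
$e \in E$ and $v, v' \in V_e$, there is ${\bf c} \in R^{V_e}$ with
\begin{equation}\label{Estrong}
D_e {\bf c} = X_e (\be_{v'} - \be_v), \qquad \be^T {\bf c} = 0.
\end{equation}
Let $D'$ be the distance matrix of a regluing of $G$, with its vertices
suitably numbered. Then there are products $U, U'$ of elementary transvections
such that
\[
U (D + \lambda J) U' = D' + \lambda J \qquad \text{for all } \lambda \in R.
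\]
\end{utheorem}

If $X_e = J + D_e b_e$ for some $b_e \in R$, then
${\bf c} = (\be_{v'} - \be_v) b_e$ solves~\eqref{Estrong}. Taking
$b_e = 0$, $q - 1$, or $a_e^{-1}$ gives:

\begin{cor}\label{Csmith}
Consider additive distances, $q$-distances, or the data~\eqref{Eck} with all
$a_e$ invertible. Then the cokernel of $D + \lambda J$ depends, up to
isomorphism, only on the blocks. For commutative $R$, so does the ideal
generated by the minors of each order. In particular, so do the rank over a
field and the Smith normal form over a principal ideal domain.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{Tequiv}]
\textbf{Step 1:} Suppose $G = G_1 \cup G_2$, where $G_1, G_2$ are connected
unions of blocks sharing only the vertex $v$. A \emph{move} detaches $G_2$ and
glues its copy of $v$ to another vertex $v'$ of $G_1$. Moves are reversible,
and we claim that they connect all regluings.

Fix a vertex $v_0$. If some block misses $v_0$, then a block farthest from
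$v_0$ in $\cT$ is pendant, and can be moved to $v_0$. Repeating this, we reach
a graph in which all blocks share one vertex. In such a graph, a move with
$G_1 = G_e$ changes which vertex of $G_e$ is the shared one. This proves the
claim. It therefore suffices to treat one move.

\smallskip\noindent
\textbf{Step 2:} Let $D_1, X_1$ be the matrices of $G_1$. We claim that
$D_1 {\bf c} = X_1 (\be_{v'} - \be_v)$ has a solution with
$\be^T {\bf c} = 0$. By summing along a path, we may assume that $v, v'$ lie in
one block $e$. Extend the vector in~\eqref{Estrong} by zeros. If $i$ has gate
$u = g_e(i)$, then
\[
(D_1 {\bf c})_i = \sum_{j \in V_e} (d_{iu} + x_{iu} d_{uj}) c_j
= x_{iu} (x_{uv'} - x_{uv}) = x_{iv'} - x_{iv},
\]
as claimed.

\smallskip\noindent
\textbf{Step 3:} With $i,j$ running over the vertices of $G_2$ other than $v$,
put ${\bf u} = (d_{iv})$, ${\bf w} = (d_{vj})$, ${\bf x} = (x_{iv})$, and
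$D_2 = (d_{ij})$. None of these is changed by the move. We have
\[
D = \begin{pmatrix} D_1 & D_1 \be_v \be^T + X_1 \be_v {\bf w}^T \\
{\bf u} \be^T + {\bf x} \be_v^T D_1 & D_2 \end{pmatrix},
\]
and $D'$ has the same form with $\be_{v'}$ in place of $\be_v$. Define
\[
A_v := \begin{pmatrix} \Id & 0 \\ -{\bf x} \be_v^T & \Id \end{pmatrix}, \qquad
B_v := \begin{pmatrix} \Id & -\be_v \be^T \\ 0 & \Id \end{pmatrix}, \qquad
C := \begin{pmatrix} \Id & {\bf c} {\bf w}^T \\ 0 & \Id \end{pmatrix}.
\]
Using $d_{vv} = 0$ and $x_{vv} = 1$, we compute
\[
A_v D B_v = \begin{pmatrix} D_1 & X_1 \be_v {\bf w}^T \\
{\bf u} \be^T & D_2 - {\bf u} \be^T - {\bf x} {\bf w}^T \end{pmatrix}.
\]
By Step 2, $A_v D B_v C = A_{v'} D' B_{v'}$. So $U D U' = D'$, where
$U := A_{v'}^{-1} A_v$ and $U' := B_v C B_{v'}^{-1}$ are unitriangular.
Moreover, $A_v \be = A_{v'} \be$ and
$\be^T B_v C = (\be^T, 0) = \be^T B_{v'}$. Hence $U \be = \be$ and
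$\be^T U' = \be^T$, so $U (\be \lambda \be^T) U' = \lambda J$.
\end{proof}

\begin{remark}
The invertibility of the $a_e$ cannot be dropped from
Corollary~\ref{Csmith}. Take a path with three edges, the data~\eqref{Eck}, and
all $X_e = \Id$. Then $d_{ij} = -a_e$, where $e$ is the first edge on the way
from $i$ to $j$. The weights $(1,0,-1)$ give a matrix of rank $3$, while
$(1,-1,0)$ give one of rank $2$.
\end{remark}

\begin{remark}
Over a field, \eqref{Estrong} is the same as being balanced, except for blocks
with $F_e = 0$. Indeed, by~\eqref{Eaffine},
\[
\kappa_e(v) = -\det \begin{pmatrix} D_e & X_e \be_v \\ \be^T & 0
\end{pmatrix}.
\]
If $F_e \neq 0$, the first $p_e$ columns here are linearly independent.
So~\eqref{Estrong} is solvable if and only if $\kappa_e(v) = \kappa_e(v')$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
R.B.~Bapat and S.~Sivasubramanian.
Product distance matrix of a graph and squared distance matrix of a tree.
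\textit{Appl.\ Anal.\ Discrete Math.} 7:285--301, 2013.

\bibitem{Bass}
H.~Bass.
The Ihara--Selberg zeta function of a tree lattice.
\textit{Internat.\ J.\ Math.} 3:717--797, 1992.

\bibitem{BEGLR}
E.~Briand, L.~Esquivias-Quintero, \'A.~Guti\'errez, A.~Lillo, and M.~Rosas.
Non-intersecting paths and the determinant of the distance matrix of a tree.
arXiv:2407.01227.

\bibitem{Chaiken}
S.~Chaiken.
A combinatorial proof of the all minors matrix tree theorem.
\textit{SIAM J.\ Algebraic Discrete Methods} 3:319--329, 1982.

\bibitem{CH}
J.~Chen and Y.~Hou.
Smith normal form of distance matrix of block graphs.
\textit{Ann.\ Appl.\ Math.} 32:20--29, 2016.

\bibitem{CK1}
P.N.~Choudhury and A.~Khare.
Distance matrices of a tree: two more invariants, and in a unified framework.
\textit{European J.\ Combin.} 115, 2024. arXiv:1903.11566.

\bibitem{CK2}
P.N.~Choudhury and A.~Khare.
The additive-multiplicative distance matrix of a graph, and a novel third
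invariant. arXiv:2309.08691.

\bibitem{GHH}
R.L.~Graham, A.J.~Hoffman, and H.~Hosoya.
On the distance matrix of a directed graph.
\textit{J.\ Graph Theory} 1:85--88, 1977.

\bibitem{GP}
R.L.~Graham and H.O.~Pollak.
On the addressing problem for loop switching.
\textit{Bell System Tech.\ J.} 50:2495--2519, 1971.

\bibitem{GL}
\'A.~Guti\'errez and A.~Lillo.
Principal minors of the distance matrix of a tree. arXiv:2407.01966.

\bibitem{HY}
H.~Hirai and A.~Yabe.
A combinatorial formula for principal minors of a matrix with tree-metric
exponents and its applications. arXiv:1311.7238.

\bibitem{RSW}
H.~Richman, F.~Shokrieh, and C.~Wu.
Principal minors of tree distance matrices. arXiv:2411.11488.

\bibitem{SB}
R.~Singh and R.B.~Bapat.
On characteristic and permanent polynomials of a matrix. arXiv:1701.04420.

\bibitem{S}
S.~Sivasubramanian.
A $q$-analogue of Graham, Hoffman and Hosoya's theorem.
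\textit{Electron.\ J.\ Combin.} 17(1):N21, 2010.

\end{thebibliography}

\end{document}
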